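\documentclass[10pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\dgVect}{\mathsf{dgVect}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tto}{\longrightarrow}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypo}[thm]{Hypothesis}

\begin{document}

\title{{\bf Cofree coalgebras over operads\\ and linear independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of \cite{Anel} on coalgebras over a colored operad $P$. The first says that the lax comonad $P^\wedge$ has a coreflection $P^\vee$ into comonads, whose coalgebras are the $P$-coalgebras. We reduce it to one inclusion of subfunctors, $\Delta(Q)\subset P^\wedge Q$.

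The second says that, for vector spaces or chain complexes over a field, $P^\vee(V)$ consists of the representative elements of $P^\wedge(V)$. Here we obtain the same inclusion from the associativity of $P$, by writing a tensor with linearly independent factors. Recursive functions and double duals are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Anel \cite{Anel} proved two main theorems on cofree coalgebras over an operad: an existence theorem in a general monoidal category, and a closed formula over a field. We prove both, one in each of the two parts of this note. The operad $P$ is symmetric and colored, and may have nullary operations. There is no finiteness assumption and no restriction on the characteristic.

\paragraph{The comonad of an operad}

A $P$-coalgebra is described by a map $C\to P^\wedge(C)$, where, for a single color, $P^\wedge(C)=\prod_n[P(n),C^{\otimes n}]^{S_n}$. Composition in $P$ does not provide a diagonal $P^\wedge\to P^\wedge P^\wedge$, but only two maps
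$$
P^\wedge\xrightarrow{\ \Delta\ }P^\wedge_2\xleftarrow{\ \alpha\ }P^\wedge P^\wedge,
\qquad\text{where } P_2^\wedge=(P\circ P)^\wedge .
$$
They are part of the structure that Anel calls a lax comonad.

\begin{introthm}[thm. \ref{main1}; {\cite[thm. 2.7.11]{Anel}}]
Suppose that the base category $\cV$ satisfies hypothesis \ref{hypo}, or is cartesian closed. Then $P^\wedge$ admits a coreflection $P^\vee$ into comonads, and the $P^\vee$-coalgebras are the $P$-coalgebras.
\end{introthm}

For dg-modules, Smith \cite{Smith}, following Fox \cite{Fox}, constructed the cofree coalgebra as the intersection $Q$ of the tower $Q_{k+1}=\Delta^{-1}(P^\wedge Q_k)$. To obtain the comonad, \cite{Anel} uses another tower, whose stages are limits of diagrams of powers of the earlier stages. It then identifies the coalgebras by means of a comonad of coendomorphisms. We keep Smith's tower and show that it suffices. Once $\Delta(Q)\subset P^\wedge Q$ is known, the diagonal of $Q$, the comparison of coalgebras and the coreflection property are three instances of one factorization (lemma \ref{factor}).

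\paragraph{Representative elements}

An element $f$ of $P^\wedge(V)$ is \emph{representative} if $\Delta f$ lies in $P^\wedge P^\wedge(V)$. For coassociative coalgebras, the description of cofree objects by such elements goes back to Sweedler's finite dual \cite{Sweedler}, and to Block--Leroux \cite{BL} and Hazewinkel \cite{Haz}.

\begin{introthm}[thm. \ref{main2}; {\cite[thm. 3.3.1, cor. 3.3.2]{Anel}}]
In vector spaces or chain complexes over a field, the cofree $P$-coalgebra on $V$ is
$$
P^\vee(V)=P^\wedge(V)\times_{P_2^\wedge(V)}P^\wedge P^\wedge(V).
$$
\end{introthm}

The only earlier proof we know is that of \cite{Anel}, from which \cite{LGL} and \cite{PRY} quote the result. It embeds $P^\wedge(V)$ into the dual of the free algebra on the dual of $V$, and compares representative elements on the two sides. It then characterizes representative functions by finite dimensional spaces of translations, using an induction on the number of tensor factors, and transports the conclusion back.

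We replace all these steps by the following argument. For an operation $p$, let $f^p$ be the function $(a_1,\dots,a_n)\mapsto f(p(a_1,\dots,a_n))$. If $f$ is representative, separate the first variable and write $f^p=\sum g_s\otimes h_s$ with the $h_s$ linearly independent. Associativity gives
$$
f^{p\circ_1q}=\sum_s\pm\, g_s^q\otimes h_s .
$$
The left side is a finite sum of tensor products of functions of one variable. By independence, so is each $g_s^q$. Hence the $g_s$ are representative, and this is all that is needed. Choosing independent factors is a classical device in the theory of coalgebras \cite{Sweedler}. What we add is that it applies directly inside $P^\wedge(V)$, to all operations of an arbitrary operad.

\paragraph{Conventions}

The category $\cV$ is complete, cocomplete and closed symmetric monoidal, with internal hom $[-,-]$. A dot denotes composition of maps. Juxtaposition denotes composition of functors and horizontal composition of natural transformations. We take from \cite{Anel} its definitions and none of its results.

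\section{The comonad of an operad}

Sections \ref{functors} and \ref{lax} set up the objects appearing in the statements. The proof occupies sections \ref{tower} and \ref{coreflection}.

\subsection{Co-analytic functors}\label{functors}

Fix a set $X$ of colors. Let $S(X)$ be the groupoid of words $\ov x=x_1\dots x_n$ in $X$, with $n\geq0$, and permutations. For $V\in\cV^X$, put $V^{\otimes\ov x}=V^{x_1}\otimes\dots\otimes V^{x_n}$. This defines a functor $V^\otimes:S(X)^{op}\to\cV$.

A \emph{collection} is a functor $A:S(X)^{op}\times X\to\cV$, with values $A^{\ov x}_y$. Collections form a monoidal category under the product
$$
(A\circ B)^{\ov z}_y=\int^{\ov x}\int^{\ov z_1,\dots,\ov z_n}
A^{\ov x}_y\otimes B^{\ov z_1}_{x_1}\otimes\dots\otimes B^{\ov z_n}_{x_n}\otimes S(X)(\ov z,\ov z_1\dots\ov z_n),
$$
and an \emph{operad} is a monoid in this category (see \cite{GJ}).

For $N:S(X)^{op}\to\cV$ and $V\in\cV^X$, define objects of $\cV^X$ by
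$$
\langle A,N\rangle^y=\int_{\ov x}[A^{\ov x}_y,N^{\ov x}],
\qquad A^\wedge(V)=\langle A,V^\otimes\rangle .
$$
The functor $\langle A,-\rangle$ preserves limits, and therefore monomorphisms. Yoneda's lemma and currying give $(A\circ B)^\wedge(V)=\langle A,M\rangle$, where
\begin{equation}\label{defM}
M^{\ov x}=\int_{\ov z_1,\dots,\ov z_n}
\big[B^{\ov z_1}_{x_1}\otimes\dots\otimes B^{\ov z_n}_{x_n},\,V^{\otimes\ov z_1\dots\ov z_n}\big]
\end{equation}
is the object of equivariant functions of $n$ operations of $B$. For the empty word it is the unit of $\cV$, and for a single letter $M^x=B^\wedge(V)^x$. Tensoring functions defines associative maps $\mu$, and iterating them defines maps $\lambda$ natural in $\ov x$:
$$
\mu:M^{\ov x}\otimes M^{\ov u}\tto M^{\ov x\,\ov u},
\qquad
\lambda:B^\wedge(V)^{\otimes\ov x}\tto M^{\ov x}.
$$
We put $\alpha_{A,B}=\langle A,\lambda\rangle:A^\wedge B^\wedge\to(A\circ B)^\wedge$.

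These maps are natural in $A$ and $B$, and are identities when $A$ or $B$ is the unit collection. They are also associative. Indeed, both composites $A^\wedge B^\wedge D^\wedge\to(A\circ B\circ D)^\wedge$ are transposes of the map
$$
A^\wedge B^\wedge D^\wedge(V)^y\otimes A^{\ov x}_y\otimes\bigotimes_iB^{\ov z_i}_{x_i}\otimes\bigotimes_{i,j}D^{\ov t_{ij}}_{z_{ij}}
\tto\bigotimes_{i,j}V^{\otimes\ov t_{ij}}
$$
which evaluates first on $A$, then on the $B$'s, then on the $D$'s. Thus $A\mapsto A^\wedge$ is a contravariant lax monoidal functor.

\subsection{The lax comonad and its coalgebras}\label{lax}

Let $\mathbf\Delta_+$ be the category of finite ordinals, with the ordinal sum. A \emph{lax comonad} is a lax monoidal functor from $\mathbf\Delta_+^{op}$ to a category of endofunctors, and a morphism of lax comonads is a monoidal natural transformation. An operad $(P,m,\eta)$ defines a monoidal functor $n\mapsto P^{\circ n}$ on $\mathbf\Delta_+$. Hence the functors $P_n^\wedge=(P^{\circ n})^\wedge$ form a lax comonad on $\cV^X$. Up to currying, it is the one of \cite[\S2.6]{Anel}.

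To shorten formulas we write $L_n=P^\wedge_n$ and $L=P^\wedge$. We write $\alpha_{n,\ell}:L_nL_\ell\to L_{n+\ell}$ for the lax structure, and $\alpha=\alpha_{1,1}$. The maps $\eta$, $m$, $\eta\circ P$, $P\circ\eta$, $m\circ P$, $P\circ m$ induce, in this order,
$$
e:L\to \mathrm{Id},\qquad\Delta:L\to L_2,\qquad e_1,e_2:L_2\to L,\qquad\Delta_1,\Delta_2:L_2\to L_3 .
$$
The operad axioms, the naturality of $\alpha_{A,B}$ and its associativity give respectively
\begin{gather}
\Delta_1\cdot\Delta=\Delta_2\cdot\Delta,\qquad e_1\cdot\Delta=e_2\cdot\Delta=1,\label{L1}\\
\Delta_1\cdot\alpha=\alpha_{2,1}\cdot\Delta L,\quad
\Delta_2\cdot\alpha=\alpha_{1,2}\cdot L\Delta,\quad
e_1\cdot\alpha=eL,\quad e_2\cdot\alpha=Le,\label{L2}\\
\alpha_{2,1}\cdot\alpha L=\alpha_{1,2}\cdot L\alpha.\label{L3}
\end{gather}

A \emph{$P$-coalgebra} is an object $C\in\cV^X$ with equivariant maps $C^y\otimes P^{\ov x}_y\to C^{\otimes\ov x}$ compatible with units and composition. After transposition, this is a map $d:C\to LC$ such that
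\begin{equation}\label{coalg}
e\cdot d=1,\qquad\Delta\cdot d=\alpha\cdot Ld\cdot d.
\end{equation}
A morphism $(C,d)\to(C',d')$ is a map $u:C\to C'$ with $d'\cdot u=Lu\cdot d$.

Let $(R,\gamma_R,\varepsilon_R)$ be a comonad. A monoidal family of transformations $r_n:R^n\to L_n$ is freely determined by $r=r_1$, through $r_0=1$ and $r_{n+\ell}=\alpha_{n,\ell}\cdot r_nr_\ell$. Its naturality in $n$ need only be checked on $0\to1$ and $2\to1$, which generate $\mathbf\Delta_+$ under composition and sum. So a morphism of lax comonads $R\to P^\wedge$ is a transformation $r:R\to L$ such that
\begin{equation}\label{morph}
e\cdot r=\varepsilon_R,\qquad\Delta\cdot r=\alpha\cdot rr\cdot\gamma_R.
\end{equation}
It is a \emph{coreflection} if every morphism from a comonad to $P^\wedge$ factors through it by a unique morphism of comonads.

\subsection{Smith's tower}\label{tower}

In this subsection we assume:
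\begin{itemize}
\item[(M)] $\otimes$ preserves monomorphisms, and the maps $\mu$ for $B=P$ are monic.
\end{itemize}
Then the $L_n$ preserve monomorphisms. Moreover $\lambda$ is monic, and hence so are $\alpha$ and $\alpha_{2,1}$. Any subfunctor $F\subset L$ thus gives subfunctors $LF\subset LL\subset L_2$. We define subfunctors of $L$ by
$$
Q_0=L,\qquad Q_{k+1}=\Delta^{-1}(LQ_k),\qquad Q=\bigcap_kQ_k .
$$
The sequence decreases, since $Q_1\subset Q_0$ and $F\mapsto\Delta^{-1}(LF)$ preserves inclusions. Let $j:Q\to L$ be the inclusion.

The next lemma isolates the argument that Smith applies to the structure map of a coalgebra.

\begin{lemma}\label{factor}
Let $g:C\to LV$ be a map. If $\Delta\cdot g=\alpha\cdot Lg\cdot d$ for some map $d:C\to LC$, then $g$ factors through $QV$.
\end{lemma}
\begin{proof}
If $g$ factors through $Q_kV$, the equation shows that $\Delta\cdot g$ factors through $LQ_kV$. So $g$ factors through $Q_{k+1}V$, and we conclude by induction.
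\end{proof}

Since $j$ is monic, such factorizations are unique, and those of the components of a natural transformation are again natural.

\begin{prop}\label{criterion}
Suppose that $\Delta(Q)\subset LQ$. Then $Q$ is a comonad, composition with $j$ is an isomorphism from the category of $Q$-coalgebras to that of $P$-coalgebras, and $j$ is a coreflection.
\end{prop}
\begin{proof}
\emph{The comonad.} Let $\delta:Q\to LQ$ be the restriction of $\Delta$, so that $\alpha\cdot Lj\cdot\delta=\Delta\cdot j$. Consider the monomorphism $\iota=\alpha_{2,1}\cdot L_2j:L_2Q\to L_3$. By naturality, \eqref{L2} and \eqref{L3},
\begin{align*}
\iota\cdot\Delta Q\cdot\delta
&=\alpha_{2,1}\cdot\Delta L\cdot Lj\cdot\delta=\Delta_1\cdot\Delta\cdot j,\\
\iota\cdot\alpha Q\cdot L\delta\cdot\delta
&=\alpha_{1,2}\cdot L(\alpha\cdot Lj\cdot\delta)\cdot\delta
=\alpha_{1,2}\cdot L\Delta\cdot Lj\cdot\delta=\Delta_2\cdot\Delta\cdot j .
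\end{align*}
Hence $\Delta Q\cdot\delta=\alpha Q\cdot L\delta\cdot\delta$ by \eqref{L1}. Lemma \ref{factor}, with $g=d=\delta_V$, gives $\gamma:Q\to QQ$ such that $\delta=jQ\cdot\gamma$. Put $\varepsilon=e\cdot j$.

The transformations
$$
j_2=\alpha\cdot jj:QQ\to L_2,\qquad
j_3=\alpha_{2,1}\cdot j_2j=\alpha_{1,2}\cdot jj_2:QQQ\to L_3
$$
are monic, and $j_2\cdot\gamma=\Delta\cdot j$. From \eqref{L2} we get
$$
j_3\cdot\gamma Q=\Delta_1\cdot j_2,\quad j_3\cdot Q\gamma=\Delta_2\cdot j_2,\quad
j\cdot\varepsilon Q=e_1\cdot j_2,\quad j\cdot Q\varepsilon=e_2\cdot j_2 .
$$
Precompose with $\gamma$, apply \eqref{L1}, and cancel $j_3$ and $j$. This yields the comonad axioms for $(Q,\gamma,\varepsilon)$.

\emph{The coalgebras.} For a map $c:C\to QC$ and $d=j\cdot c$, we have
$$
\varepsilon\cdot c=e\cdot d,\qquad j_2\cdot\gamma\cdot c=\Delta\cdot d,\qquad
j_2\cdot Qc\cdot c=\alpha\cdot Ld\cdot d .
$$
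So $c$ is a $Q$-coalgebra structure if and only if $d$ satisfies \eqref{coalg}. Every $d$ satisfying \eqref{coalg} comes from a unique $c$, by lemma \ref{factor} with $g=d$. The two notions of morphism agree because $j$ is natural and monic.

\emph{The coreflection.} For a comonad $R$, a transformation $s:R\to Q$ and $r=j\cdot s$, we have
$$
\varepsilon\cdot s=e\cdot r,\qquad j_2\cdot\gamma\cdot s=\Delta\cdot r,\qquad
j_2\cdot ss\cdot\gamma_R=\alpha\cdot rr\cdot\gamma_R .
$$
So $s$ is a morphism of comonads if and only if $r$ satisfies \eqref{morph}. In particular $j$ satisfies \eqref{morph}. Every $r$ satisfying \eqref{morph} comes from a unique $s$, by lemma \ref{factor} with $g=r_V$ and $d=(rR\cdot\gamma_R)_V$.
\end{proof}

\subsection{Existence of the coreflection}\label{coreflection}

We now state Anel's assumptions \cite[hyp. 2.7.5]{Anel}, in the form in which his proof applies them \cite[proof of lemma 2.7.8]{Anel}. In particular the homs in the first condition carry ends (see remark \ref{ends}).

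\begin{hypo}\label{hypo}\leavevmode
\begin{enumerate}
\item For diagrams $A,A'$ in $\cV$ on a small groupoid, and $B,B'$ on another, the following canonical map is monic:
$$
\int_s[A_s,A'_s]\otimes\int_t[B_t,B'_t]\tto\int_{s,t}[A_s\otimes B_t,A'_s\otimes B'_t].
$$
\item Tensoring with an object preserves countable intersections: it takes a descending sequence of monomorphisms to another one, and preserves its limit.
\end{enumerate}
\end{hypo}

This hypothesis implies (M), since $\mu$ is one of the maps in (1).

\begin{lemma}\label{examples}
The categories $\Vect$ and $\dgVect$ of vector spaces and chain complexes over a field satisfy hypothesis \ref{hypo}. A cartesian closed category satisfies (M), for every $P$, and condition (2) of the hypothesis.
\end{lemma}
\begin{proof}
In the linear cases both conditions can be tested on underlying graded spaces. Let $\sum g_i\otimes h_i$ be in the kernel of the map in (1), with homogeneous factors and linearly independent $h_i$. For a homogeneous $a\in A_s$ and a linear form $\xi$ on $A'_s$, we get $\sum(-1)^{|a||h_i|}\xi(g_i(a))\,h_i=0$. So all $\xi(g_i(a))$ vanish, and $g_i=0$. For (2), a homogeneous basis of $A$ exhibits $A\otimes-$ as a direct sum of shifts, and direct sums commute with intersections of subspaces.

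In the cartesian case, $A\times-$ preserves monomorphisms and connected limits. The map $\mu:M^{\ov x}\times M^{\ov u}\to M^{\ov x\,\ov u}$ has a retraction: to recover one factor, evaluate the arguments of the other at the identity operations of $P$, and project.
\end{proof}

\begin{thm}\label{main1}
Suppose that $\cV$ satisfies hypothesis \ref{hypo} or is cartesian closed. Then $P^\vee=Q$ is a coreflection of $P^\wedge$ into comonads, and the category of $P^\vee$-coalgebras is isomorphic over $\cV^X$ to that of $P$-coalgebras. In particular, $P^\vee(V)$ is the cofree $P$-coalgebra on $V$.
\end{thm}
\begin{proof}
In both cases (M) and condition (2) hold. The functor $V\mapsto V^{\otimes\ov x}$ preserves countable intersections: apply (2) in each factor, and use that the diagonal is cofinal in $\NN^n$. Since $\langle P,-\rangle$ preserves limits, $L$ preserves countable intersections too. As $\Delta(Q)\subset LQ_k$ for every $k$, we get
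$$
\Delta(Q)\subset\bigcap_kLQ_k=LQ,
$$
and proposition \ref{criterion} applies. The last assertion holds because, for any comonad $Q$, the cofree $Q$-coalgebra on $V$ is $(QV,\gamma_V)$.
\end{proof}

\begin{rem}\label{ends}
In \cite{Anel}, condition (1) is displayed without indices and then applied to ends. If coproduct injections are monic in $\cV$, for instance if $\cV$ has a zero object, then the case of single objects implies the general one, given (2). Indeed $\int_s[A_s,A'_s]$ then embeds in $[\coprod A_s,\coprod A'_s]$, and likewise for $B$. So the source of the map in (1) embeds in $[\coprod A_s\otimes\coprod B_t,\coprod A'_s\otimes\coprod B'_t]$, and this embedding factors through that map.

Cartesian categories are among the examples listed in \cite{Anel}. We treat them separately because (1) fails in $\Set$: take $A$ empty, $B$ a point and $B'$ two points.
\end{rem}

\section{Representative elements}

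Now $\cV$ is $\Vect$ or $\dgVect$. All elements are taken homogeneous, and of degree $0$ in the case of $\Vect$. Condition (M) holds by lemma \ref{examples}. We shall use proposition \ref{criterion}, but not theorem \ref{main1}.

\subsection{Substitution of an operation}

Fix $V\in\cV^X$, put $W=LV$, and let $M$ be given by \eqref{defM} with $B=P$. By (M), we may regard $\mu$ and $\lambda$ as inclusions
$$
M^{\ov x}\otimes M^{\ov u}\subset M^{\ov x\,\ov u},\qquad W^{\otimes\ov x}\subset M^{\ov x}.
$$
For $p\in P^{\ov x}_y$ and $F\in M^{y\ov v}$, define $F^p\in M^{\ov x\,\ov v}$ by substitution in the first argument:
$$
F^p(a_1,\dots,a_n,b_1,\dots,b_r)=F\big(p(a_1,\dots,a_n),b_1,\dots,b_r\big).
$$
For $f\in W^y$, the element $\Delta f$ of $L_2(V)^y=\langle P,M\rangle^y$ is the function $p\mapsto f^p$. Hence, for any subobject $U\subset W$,
\begin{equation}\label{test}
\Delta f\in LU\iff f^p\in U^{\otimes\ov x}\ \text{ for all }\ov x\text{ and all }p\in P^{\ov x}_y .
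\end{equation}
We call $f$ \emph{representative} when this holds for $U=W$. The representative elements form the subobject $K=Q_1V$ of $W$.

Let $\ov x=x_1\ov v$, $p\in P^{\ov x}_y$ and $q\in P^{\ov u}_{x_1}$, and put $p\circ_1q=p(q,1,\dots,1)$. For $f\in W^y$, $g\in W^{x_1}$ and $h\in M^{\ov v}$, we have in $M^{\ov u\,\ov v}$
\begin{equation}\label{rules}
(f^p)^q=f^{p\circ_1q},\qquad(g\otimes h)^q=(-1)^{|h||q|}\,g^q\otimes h .
\end{equation}
The first formula follows from the associativity and unit axioms of $P$. The second is the definition of the tensor product of functions, with the Koszul sign.

\begin{prop}\label{key}
If $f\in K^y$, then $f^p\in K^{\otimes\ov x}$ for every $p\in P^{\ov x}_y$.
\end{prop}
\begin{proof}
This is clear if $\ov x$ is empty, so let $\ov x=x_1\ov v$. Since $f$ is representative, we can write a finite sum
$$
f^p=\sum_sg_s\otimes h_s,\qquad g_s\in W^{x_1},\quad h_s\in W^{\otimes\ov v},
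$$
with the $h_s$ linearly independent. For any $\ov u$ and any $q\in P^{\ov u}_{x_1}$, \eqref{rules} gives
$$
f^{p\circ_1q}=\sum_s(-1)^{|h_s||q|}\,g_s^q\otimes h_s
\qquad\text{in}\quad M^{\ov u}\otimes W^{\otimes\ov v}\subset M^{\ov u\,\ov v}.
$$
The left side lies in $W^{\otimes\ov u}\otimes W^{\otimes\ov v}$, again because $f$ is representative. So the sum vanishes in $(M^{\ov u}/W^{\otimes\ov u})\otimes W^{\otimes\ov v}$, and the independence of the $h_s$ forces $g_s^q\in W^{\otimes\ov u}$. As $q$ is arbitrary, each $g_s$ is representative. Thus $f^p\in K^{x_1}\otimes W^{\otimes\ov v}$.

The function $p\mapsto f^p$ is equivariant: permuting the inputs of $p$ permutes the tensor factors of $f^p$. Applying the above to these permuted operations, we find
$$
f^p\in\bigcap_{i=1}^n\ W^{x_1}\otimes\dots\otimes K^{x_i}\otimes\dots\otimes W^{x_n}.
$$
This intersection is $K^{\otimes\ov x}$, as one sees by extending a basis of each $K^{x_i}$ to a basis of $W^{x_i}$.
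\end{proof}

\subsection{The cofree coalgebra as a fiber product}

\begin{thm}\label{main2}
Let $P$ be a colored operad in $\Vect$ or $\dgVect$. The object $Q_1V$ of representative elements is a $P$-coalgebra under $f\otimes p\mapsto f^p$, naturally in $V$, and it is the cofree $P$-coalgebra on $V$. The functor $Q_1$ is the coreflection $P^\vee$, so that the following square is cartesian:
$$\xymatrix{
P^\vee(V)\ar[r]\ar[d]&P^\wedge P^\wedge(V)\ar[d]^\alpha\\
P^\wedge(V)\ar[r]^-\Delta&P_2^\wedge(V).
}$$
\end{thm}
\begin{proof}
By \eqref{test}, proposition \ref{key} says that $\Delta(Q_1)\subset LQ_1$, that is, $Q_2=Q_1$. Therefore $Q=Q_1$ and $\Delta(Q)\subset LQ$, and proposition \ref{criterion} applies. It identifies the cofree $Q$-coalgebra $(QV,\gamma_V)$ with the $P$-coalgebra $(Q_1V,\delta_V)$, and $\delta_V(f)$ is the function $p\mapsto f^p$. The square is the definition of $Q_1$.
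\end{proof}

\begin{rem}
The proof shows that Smith's tower is constant from $Q_1$ on. The same is true of the tower of \cite{Anel}. It has the same first term, and its later terms impose the existence and coassociativity of a diagonal, which $Q_1$ already has.
\end{rem}

\begin{rem}
Theorem \ref{main2} also holds when $\cV$ is cartesian closed. Read the proof of proposition \ref{key} with generalized elements. Then $f^p$ is a single pair $(g,h)$, and $f^{p\circ_1q}=(g^q,h)$ lies in $W^{\otimes\ov u}\times W^{\otimes\ov v}$. So $g^q\in W^{\otimes\ov u}$ for all $q$, and $g$ is representative. By symmetry, so are the other components of $f^p$. For operads with $P(0)$ terminal, a different one-step construction in this setting is due to Flynn-Connolly \cite{FC}.
\end{rem}

\end{document}
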